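\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\ud}{\overline{d}}
\newcommand{\ld}{\underline{d}}

\begin{document}

\title{Every countable semigroup of Borel injections without finite invariant measures admits a two-set generator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $S$ be a countable semigroup of Borel injections of a standard Borel space which preserves no probability measure. We prove that there is a Borel set $A$ whose preimages $s^{-1}A$, $s\in S$, generate the Borel $\sigma$-algebra. This contains Hochman's theorem for $\Z$ and its extension to countable groups by Hochman and Seward, and shows that in both the generator can be made one-sided. We deduce that an aperiodic Borel automorphism has a one-sided two-set generator if and only if all of its invariant probability measures have entropy zero.
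\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Background and statement of results}

Let $X$ be a standard Borel space and $S$ a countable semigroup of Borel injections $X\to X$. A measure $\mu$ is \emph{invariant} if $\mu(s^{-1}B)=\mu(B)$ for all $s\in S$ and all Borel sets $B$. A finite Borel partition $\alpha$ is a \emph{generator} for $S$ if the partitions $s^{-1}\alpha$, $s\in S$, generate the Borel $\sigma$-algebra, or equivalently, separate points. When $S=\{T^n:n\ge0\}$ for an automorphism $T$, one speaks of a \emph{one-sided}, or \emph{strong}, generator for $T$.

If null sets may be neglected, the absence of a finite invariant measure has long been known to yield small generators. Krengel \cite{Krengel} proved that a nonsingular automorphism with no absolutely continuous invariant probability measure has a one-sided two-set generator modulo null sets. Kuntz \cite{Kuntz} extended this to semigroups of nonsingular automorphisms.

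The corresponding Borel problem was posed by Weiss \cite{Weiss} for the group $\Z$, and by Jackson, Kechris and Louveau \cite{JKL} for countable groups. Tserunyan \cite{Tserunyan} obtained a $32$-set generator for every continuous action of a countable group on a $\sigma$-compact Polish space without invariant probability measures. Hochman \cite{Hochman} obtained a two-set generator for every Borel action of $\Z$ without such measures. The strongest earlier statement we know is the extension of this to all countable groups, due to Hochman and Seward and recorded in \cite[Theorem 4.0.1]{FKSV}. We have not seen its proof, and do not use it.

All of these Borel theorems use the translates of the partition by the whole group, so even for $\Z$ they give less than the Borel form of Krengel's theorem. The difference is substantial. For example, the binary sequences whose forward averages diverge form a shift-invariant set with no invariant probability measure. The coordinate partition is a two-sided generator for it, yet every future is shared by a continuum of points. Our main result is the Borel form of the Krengel--Kuntz theorem for arbitrary countable semigroups.

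\begin{thm}\label{thm:main}
Every countable semigroup of Borel injections of a standard Borel space without an invariant probability measure admits a two-set generator.
\end{thm}

There is no assumption of freeness, amenability or finite generation, and no exceptional set. A set of automorphisms has the same invariant measures as the group it generates, so we obtain:

\begin{cor}\label{cor:group}
Let a countable group $G$ act in a Borel way on $X$ without invariant probability measures, and let $S\subseteq G$ be any subsemigroup that generates $G$ as a group. Then there is a Borel set $A$ such that the sets $s^{-1}A$, $s\in S$, generate the Borel $\sigma$-algebra. In particular, every Borel automorphism without invariant probability measures embeds equivariantly in the one-sided shift on $\{0,1\}^{\N}$.
\end{cor}

The case $S=G=\Z$ is the main theorem of \cite{Hochman}, and the case $S=G$ is the Hochman--Seward theorem. Other cases are an arbitrarily narrow open cone in $\Z^d$, and the positive words in a free group.

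For a single automorphism we can allow invariant measures and give an exact criterion.

\begin{thm}\label{thm:entropy}
For a Borel automorphism $T$ without periodic points, the following are equivalent.
\begin{enumerate}
\item[(a)] $T$ has a one-sided two-set generator.
\item[(b)] $T$ has a one-sided finite generator.
\item[(c)] Every $T$-invariant probability measure has entropy zero.
\end{enumerate}
\end{thm}

\subsection{Structure of the proof of Theorem \ref{thm:main}}

We first arrange the space, apart from a wandering part, into the orbits of a single aperiodic injection $T$, which we call lines. This is done so that a single two-set partition reveals $T$, together with any prescribed sequence of sets whose densities along lines decay fast enough (Sections \ref{sec:prelim} and \ref{sec:lines}). It then suffices to separate points using a sequence of very thin sets. The sets on which this can be done form a $\sigma$-ideal, which contains the wandering sets and is closed under saturation (Section \ref{sec:strategy}). It also contains the points with irregular statistics along lines (Section \ref{sec:irregular}).

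Elements of $S$ need not preserve densities along lines. In Section \ref{sec:compare} we show that nevertheless, modulo the ideal, a set with the density of $D$ can be traded for one with the density of $sD$, in either direction, by forward moves that are described by thin sets. Nadkarni's theorem then produces a compression of the space which is described by thin sets, and this finishes the proof (Section \ref{sec:proofs}).

Several ideas come from earlier work. The division into null, divergent and deficient behavior, the use of covers with summable densities, and the transfer of data between sets of different densities are from \cite{Hochman}; see also \cite{Seward} for storing data along orbits. The plan of running Nadkarni's argument with equidecompositions that a decoder can see is Tserunyan's \cite{Tserunyan}. Marker patterns that remain recognizable whatever else is written appear in \cite{STD}, and coding by matching brackets goes back to Meshalkin \cite{Meshalkin}. The additional difficulty here is that the decoder can never apply an inverse map.

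\subsection{Further remarks}

Injectivity cannot be dropped from Theorem \ref{thm:main}. The map $(n,m)\mapsto(n+1,0)$ of $\N^2$ has no invariant probability measure, and it has no finite generator because it has infinite fibers.

Nor can the semigroup be replaced by an arbitrary infinite generating set. Restrict the map $x\mapsto x+1$ of the $2$-adic integers to an invariant Borel set that is comeager and Haar null. A Borel set $A$ agrees with an open set up to a meager set, so for comeager many $x$ the sequence $1_A(x+2^k)$ is eventually constant. Hence no finite partition generates along the times $\{2^k:k\geq 0\}$.

\section{Notation and conventions}\label{sec:notation}

We let $\N=\{0,1,\ldots\}$. We assume that $S=\{s_1,s_2,\ldots\}$ contains the identity. This is harmless: if $x\neq y$ then $sx\ne sy$, so a generator for $S\cup\{\mathrm{id}\}$ is a generator for $S$. We also assume throughout that \emph{every set $Sx$ is infinite}. This holds in Theorem \ref{thm:main}, since the uniform measure on a finite set $Sx$ is invariant.

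Let $E$ be the countable Borel equivalence relation generated by $S$. Its classes are called \emph{orbits}. A set or function is \emph{invariant} if it is $E$-invariant, and the \emph{saturation} of a set is the union of the orbits that meet it. A set $W$ is \emph{wandering} for a partial injection $f$ if all iterates of $f$ are defined on $W$ and $W\cap f^nW=\emptyset$ for $n\geq1$. The sets $f^nW$, $n\ge 0$, are then pairwise disjoint. An equivalence relation \emph{respects} a set if the set is a union of classes, and \emph{respects} a partial map if it respects the domain and equivalent points have equivalent images.

We use the following known results.
\begin{enumerate}
\item[(F1)] A locally finite Borel graph has a Borel maximal independent set. If its degrees are at most $\Delta$, it has a Borel proper coloring with $\Delta+1$ colors \cite[Section 4]{KST}.
\item[(F2)] A countable Borel equivalence relation with infinite classes contains the graph of an aperiodic Borel automorphism \cite[Lemma 3.25]{JKL}.
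\item[(F3)] A Borel action of a countable group $\Gamma$ with infinite orbits admits an equivariant Borel map to the set of points of $\{0,1\}^\Gamma$ with infinite orbit \cite[Theorem 8.7]{Tserunyan}.
\item[(F4)] If a countable Borel equivalence relation on $K$ has no invariant probability measure, then it contains the graph of a Borel injection $c:K\to K$ such that $K\setminus cK$ meets every class (\cite{Nadkarni}, \cite[Chapter 4]{BK}).
\end{enumerate}
All sets and maps constructed below are Borel. Apart from uses of (F1)--(F4), this is because they are defined by quantifying over countable sets and by choosing the first suitable member of a countable list.

\section{Preliminary constructions}\label{sec:prelim}

In this section $T$ is an aperiodic Borel injection of a standard Borel space $X_0$. The classes of the equivalence relation generated by $T$ are called \emph{lines}; each is ordered like $\N$ or $\Z$. A set is \emph{$L$-separated} if any two of its points on the same line are at distance at least $L$, and \emph{$L$-dense} if it contains one of any $L$ consecutive points.

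We identify $X_0$ with $X_0\times\{0\}$. If $B\subseteq X_0\times\N$ has finite fibers $B_x$, put
\[
\ud(B)(x)=\limsup_{n\to\infty}\frac1n\sum_{i=0}^{n-1}|B_{T^ix}|.
\]
Define $\ld(B)$ with $\liminf$, and write $d(B)$ where the two agree. These functions are constant on lines. A Borel set $V\subseteq X_0$ is \emph{$\delta$-thin} if $\ud(V)\le\delta$ everywhere. A set $B\subseteq X_0$ is \emph{readable} from a family of sets if membership of $x$ in $B$ is determined by the itinerary of $x,Tx,T^2x,\ldots$ with respect to that family.

\subsection{Markers}\label{sub:markers}

Let $Z\subseteq X_0$ be a $b$-dense Borel set. By (F1), choose a maximal subset of $Z$ containing no two consecutive points of $Z$, and iterate this operation. Omitting the first three results, we obtain sets $Z\supseteq K_0\supseteq K_1\supseteq\cdots$ such that:
\begin{itemize}
\item consecutive points of $K_0$ are at least $16$ steps apart in $Z$;
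\item $K_n$ is $2^n$-separated and $\ell_n$-dense, where $\ell_n=3^{n+4}b$;
\item the next point of $K_n$ after a point of $K_{n+1}$ is not in $K_{n+1}$.
\end{itemize}
In particular $\ld(K_n\setminus K_{n+1})\ge1/\ell_{n+1}$. Put
\[
k_n(x)=\min\{i\ge0:T^ix\in K_n\},\qquad p_n(x)=T^{k_n(x)}x.
\]
The fibers of $p_n$ are intervals of length at most $\ell_n$, called \emph{$n$-blocks}. A set with at most one point in each $n$-block is $2^{-n}$-thin.

\subsection{Forward matchings}

\begin{lem}\label{lem:match}
Let $B,C\subseteq X_0\times\N$ be Borel sets with finite fibers. There is a Borel partial injection $f$ from $B$ to $C$, of the form $f(x,k)=(T^nx,l)$, with the following properties.
\begin{enumerate}
\item[(a)] Whether $f(x,k)$ is defined, and if so the numbers $n\geq1$ and $l$, depend only on $k$ and the fibers of $B,C$ over $x,Tx,T^2x,\ldots$.
\item[(b)] $f$ is defined on all of $B$ over any line where $\ud(B)<\ud(C)$ or $\ld(B)<\ld(C)$.
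\end{enumerate}
\end{lem}

\begin{proof}
At each point $x$ of a line write a closing bracket for every element of $C_x$, and then an opening bracket for every element of $B_x$, both in increasing order. Let $f$ send each opening bracket to its partner, if it has one. This is injective and satisfies (a). Under either hypothesis in (b), the sums $\sum_{i<n}(|C_{T^ix}|-|B_{T^ix}|)$ are unbounded above: use a subsequence realizing $\ud(C)$ in the first case, and $\ld(B)$ in the second. So every opening bracket is closed.
\end{proof}

We call $f$ the \emph{matching} $B\to C$.

\subsection{Coding a sequence of thin sets}

\begin{prop}\label{prop:thin}
There are numbers $\delta_j>0$, depending only on $b$, such that whenever $V_j$ is $\delta_j$-thin for all $j\ge1$, there is a Borel set $A_0\subseteq Z$ for which all the sets $K_n$ and $V_j$ are readable from $A_0$ and $Z$.
\end{prop}

\begin{proof}
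Take $\delta_j=1/(2\ell_{2j-1}\ell_{2j})$. Let $B_{2j-1}=p_{2j-1}(V_j)$ and $V_j^*=p_{2j-1}^{-1}(B_{2j-1})$. Then $V_j\subseteq V_j^*$ and
\[
\ud(V_j^*)\le\ell_{2j-1}\delta_j<\ld(K_{2j}),
\]
so the matching $f_j:V_j^*\to K_{2j}$ is defined on all of $V_j^*$. Let $B_{2j}=f_j(V_j)$. Then $V_j=f_j^{-1}B_{2j}$ is readable from $K_{2j-1},K_{2j},B_{2j-1},B_{2j}$. It remains to encode the sets $K_n$ and their subsets $B_n$.

For $n\ge1$ and $x\in K_n$, let $\sigma_nx$ be the next point of $K_{n-1}$ after $x$. The maps $\sigma_n:K_n\to K_{n-1}\setminus K_n$ are injective and have disjoint images. Put
\[
C=\bigcup_{n\ge1}\sigma_nK_{n+1},\qquad C'=\bigcup_{n\ge1}\sigma_nB_n.
\]
A point $x\in K_n$ lies in $K_{n+1}$ exactly when $\sigma_nx\in C$, and in $B_n$ exactly when $\sigma_nx\in C'$. By induction, all $K_n$ and $B_n$ are readable from $K_0$ and its three subsets $K_1,C,C'$.

Finally, for each $x\in K_0$ write the word
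\[
1,\ 1,\ 0,\ 1_{K_1}(x),\ 0,\ 1_C(x),\ 0,\ 1_{C'}(x),\ 0
\]
on nine consecutive points of $Z$ starting at $x$, and write $0$ on the rest of $Z$. Let $A_0$ be the set of ones. Along $Z$, the word $11$ begins exactly at the points of $K_0$, so $K_0,K_1,C,C'$ are readable from $A_0$ and $Z$.
\end{proof}

Note that on a line contained in $Z$, no forward $A_0$-itinerary is periodic. Otherwise all the $K_n$-itineraries would have the same period.

\section{Arranging the orbits into lines}\label{sec:lines}

We return to the semigroup $S$. For $A\subseteq X$ write $x\approx_Ay$ if $1_A(sx)=1_A(sy)$ for all $s\in S$. This relation respects every element of $S$, and our goal is to make it equality.

\begin{prop}\label{prop:lines}
There are a Borel set $X_0\subseteq X$, an aperiodic Borel injection $T:X_0\to X_0$ with $Tx\in Sx$, and an $18$-dense Borel set $Z\subseteq X_0$, such that the following hold, with $K_n$ and $\delta_j$ as in Section \ref{sec:prelim}.
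\begin{enumerate}
\item[(a)] If $s\in S$ and $x$ is not $s$-periodic, then $s^nx\in X_0$ for all large $n$.
\item[(b)] $X\setminus X_0$ is covered by countably many sets $u^{-1}W$, where $u\in S$ and $W$ is a Borel wandering set for some element of $S$.
\item[(c)] If $V_j\subseteq X_0$ is $\delta_j$-thin for all $j$, then there is a Borel set $A\subseteq X$ such that $\approx_A$ respects $X_0$, $T$, and all the sets $K_n$ and $V_j$.
\end{enumerate}
\end{prop}

If $S$ contains an element without periodic points, we take it as $T$, with $Z=X_0=X$, and the proposition is just Proposition \ref{prop:thin}. The rest of this section deals with the general case.

\subsection{Points that are not periodic}

Define $Y_1,Y_2,\ldots$ inductively. With $Y_{<i}=\bigcup_{j<i}Y_j$, let
\[
Y_i=\{x\notin Y_{<i}:\ \{s_i^nx:n\ge0\}\setminus Y_{<i}\text{ is infinite}\}.
\]
For $x\in Y_i$ let $Tx$ be the first of the points $s_ix,s_i^2x,\ldots$ outside $Y_{<i}$. This is an aperiodic injection of $Y_i$. The set $Y=\bigcup Y_i$ will be contained in both $X_0$ and $Z$. An infinite forward $s_i$-orbit is eventually in $Y_{<i}\cup Y_i$, which gives (a).

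Let $P$ be the set of points that are periodic for every $s\in S$. It is disjoint from $Y$. If $x\notin Y\cup P$, then for some $s$ the forward $s$-orbit of $x$ has a last point outside $Y$. This point lies in the $s$-wandering set $\{w\notin Y:s^nw\in Y\text{ for all }n\ge1\}$. This proves (b) outside $P$.

\subsection{Cells}

For a Borel set $Q\subseteq P$ let $s_Q$ be the first return map of $s$ to $Q$. It is a bijection of $Q$ with finite orbits. The maps $(s_i)_Q$ define an action on $Q$ of the free group $\Gamma$ on countably many generators, in which the orbit of $x$ is $Sx\cap Q$. Unless stated otherwise we use the action on $P$, whose orbits we call \emph{cells}.

We will use the following observation.
\begin{quote}
$(*)$ An equivalence relation that respects $Q$, and respects every $s\in S$ or every $s_P$, also respects the action of $\Gamma$ on $Q$.
\end{quote}
Indeed, equivalent points have the same return times, so $s_Q$ is respected. On any two given points, $s_Q^{-1}$ agrees with a positive power of $s_Q$, so it is respected too.

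Let $P_0$ be a Borel transversal of the finite cells. The sets $Sx$, $x\in P_0$, are pairwise disjoint, since $sx=s'x'$ implies $x\in Sx'$ by periodicity. Each is infinite, so it contains a point outside $P$. The sets $\{ux:x\in P_0,\ ux\text{ is not $s$-periodic}\}$, for $u,s\in S$, are therefore $s$-wandering, and their preimages under $S$ cover the finite cells. Thus (b) holds with
\[
X_0=Y\cup P_\infty,
\]
where $P_\infty$ is the union of the infinite cells. We now define $T$ and $Z$ on $P_\infty$.

\subsection{A recognizable pattern}

Enumerate $\Gamma$, starting with the identity. In each infinite cell let $g$ be the first element of $\Gamma$ that moves some point of the cell, and write $N_r(B)=\bigcup_{|a|\le r}g^aB$. For $x$ with $gx\ne x$ put $h_0=1$, and for $i=1,2,3$ let $h_i$ be the first $\gamma\in\Gamma$ with
\[
\gamma x\notin N_3(\{h_0x,\ldots,h_{i-1}x\}).
\]
In each cell fix the first triple $(h_1,h_2,h_3)$ that occurs, and let $F$ be the shortest initial segment of $\Gamma$ containing it. From now on $g,h_i,F$ are constant on cells.

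By (F1), choose a Borel set $M$ of points giving this triple, meeting every infinite cell, such that the sets $N_3(Fm)$, $m\in M$, are pairwise disjoint. In cells where $M$ is finite, reduce it to a single point. On each cell the parameters can be recovered from $M$:
\begin{enumerate}
\item[(R)] $g$ is the first $\gamma$ with $\gamma M\ne M$, and $h_i$ is the first $\gamma$ such that $\gamma M$ is disjoint from $N_3(h_0M\cup\dots\cup h_{i-1}M)$.
\end{enumerate}
Call $\{z,gz\}$ the \emph{pair} of $z$; it may be a singleton. The pairs of the points of $h_1M\cup h_2M\cup h_3M$ are pairwise disjoint and miss $N_1(M)$. The pairs of the points of $h_3M$ miss $N_1(M\cup h_1M\cup h_2M)$.

\begin{lem}\label{lem:cells}
There are Borel sets $M',M''\subseteq M$ such that the $\Gamma$-itinerary map $\pi:P_\infty\to(\{0,1\}^3)^\Gamma$ of $(M,M',M'')$ is injective on each cell.
\end{lem}

\begin{proof}
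Let $M_\infty$ be the part of $M$ lying in cells where $M$ is infinite, with its own action of $\Gamma$. By (F3) there is $M'\subseteq M_\infty$ whose itinerary map $\pi_1$ takes values in the points of $\{0,1\}^\Gamma$ with infinite orbit. By (F2), the set of these points has an aperiodic automorphism $\xi\mapsto\gamma(\xi)\xi$, with $\gamma(\cdot)$ Borel. It lifts to the aperiodic automorphism $T_0m=\gamma(\pi_1m)m$ of $M_\infty$.

In this proof only, use the notation of Section \ref{sec:prelim} for $T_0$, with $Z=M_\infty$ and $b=1$. Let $\gamma_j$ be the $j$-th element of $\Gamma$, acting on $M_\infty$, and let $n=n(j)$ be large. For each $m$, join $p_n(m)$ to $p_n(\gamma_jm)$ if they are distinct. The resulting graph on $K_n$ has degrees at most $2\ell_n$, so it has a Borel proper coloring by binary words of length $r=O(n)$. Write the word of $v\in K_n$ on $v,T_0v,\ldots,T_0^{r-1}v$, and let $V_j$ be the set of ones. For large $n$ the words do not overlap and $V_j$ is $\delta_j$-thin. Let $M''$ be the set given by Proposition \ref{prop:thin}.

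Suppose that distinct points $m,m'$ of a cell have $\pi m=\pi m'$. Translating, we may assume that both are in $M$, and hence in $M_\infty$. Then $m'=\gamma_jm$ for some $j$, in the action on $M_\infty$. By $(*)$, applied within this cell, the relation of having the same $\pi$-image respects that action, and hence respects $T_0$. So $m,m'$ have the same forward $T_0$-itineraries with respect to $M''$, and therefore with respect to $V_j$ and $K_n$, where $n=n(j)$. In particular $k_n(m)=k_n(m')$. Thus $p_n(m)$ and $p_n(m')$ are distinct, adjacent, and have the same color, a contradiction.
\end{proof}

We next work in the shift space $(\{0,1\}^3)^\Gamma$, where we write $M$ also for the cylinder set whose $\pi$-preimage is $M$. Let $\Omega$ be the union of the infinite orbits on which (R) defines elements $g,h_1,h_2,h_3$, and on which the pairs of the points of $h_3M$ are pairwise disjoint and miss $N_1(M\cup h_1M\cup h_2M)$. This is a $\Gamma$-invariant Borel set, and it contains $\pi(P_\infty)$ by Lemma \ref{lem:cells}.

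By (F1), extend $h_3M\cap\Omega$ to a maximal Borel set $Z_\Omega\subseteq\Omega$ whose pairs have the same two properties. Every point of $\Omega$ is of the form $g^az$ with $z\in Z_\Omega$ and $|a|\le1$, or $g^ah_im$ with $m\in M$, $|a|\le2$ and $0\le i\le2$. Assign it to $z$ or to $h_3m$, respectively, with points of $Z_\Omega$ assigned to themselves. At most $3+15=18$ points are assigned to each point, so $Z_\Omega$ is infinite in every orbit. Choose an aperiodic automorphism of $Z_\Omega$ by (F2), and insert after each $z$ the other points assigned to it. We get an aperiodic automorphism $\xi\mapsto\beta(\xi)\xi$ of $\Omega$, with $\beta:\Omega\to\Gamma$ Borel, for which $Z_\Omega$ is $18$-dense. On $P_\infty$ put
\[
Tx=\beta(\pi x)x,\qquad Z\cap P_\infty=\pi^{-1}Z_\Omega.
\]
Since $\pi$ maps each cell bijectively onto an orbit, $T$ is an aperiodic automorphism of $P_\infty$ and $Z$ is $18$-dense. Moreover, the pairs of the points of $h_1M$, $h_2M$ and $Z\cap P_\infty$ are all disjoint from each other and from $N_1(M)$.

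\subsection{Proof of Proposition \ref{prop:lines}(c)}

Let $A_0\subseteq Z$ be given by Proposition \ref{prop:thin}. Define $1_A$ as follows. On $Y$ it equals $1_{A_0}$. On $P_\infty$ write $1$ at each $m\in M$, write $1_{M'}(m)$ on the pair of $h_1m$ and $1_{M''}(m)$ on the pair of $h_2m$, and write $1_{A_0}(z)$ on the pair of each $z\in Z\cap P_\infty$. Write $0$ everywhere else. Then $A\cap Z=A_0$. Let $\approx$ denote $\approx_A$.

Suppose inductively that $\approx$ respects $Y_{<i}$, and let $x\approx y$ with $x\in Y_i$. The forward $s_i$-orbits of $x$ and $y$ are outside $Y_{<i}$ at the same times and read the same symbols there. For $x$ these symbols form a forward $A_0$-itinerary on a line contained in $Z$, which is not periodic. So $y$ is not $s_i$-periodic, whence $y\in Y_i$ and $Tx\approx Ty$. Thus $\approx$ respects $Y$ and $T|_Y$.

A point lies outside $P$ exactly when its forward orbit under some $s$ is eventually in $Y$. So $\approx$ respects $P$, and by $(*)$ it respects the action of $\Gamma$. It respects $P_\infty$, which is the union of the cells meeting $A$. On such a cell, $g$ is the first element of $\Gamma$ that does not preserve $A$, and
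\[
M=\{x\in A:gx\notin A,\ g^{-1}x\notin A\},
\]
because all other ones were written on pairs. Now (R) gives $h_1,h_2$, and from these we read $M'$ and $M''$. Hence $x\approx y$ in $P_\infty$ implies $\pi x=\pi y$, so $Tx\approx Ty$ and $1_Z(x)=1_Z(y)$.

We have shown that $\approx$ respects $X_0,T,Z$ and $A_0$. It therefore respects every set readable from $A_0$ and $Z$. \qed

\section{General strategy}\label{sec:strategy}

Fix $X_0$, $T$ and $K_n$ as in Proposition \ref{prop:lines}. Lines and densities now refer to this $T$.

\subsection{Visible sets and negligible sets}

A \emph{word} is a finite composition of $T$ and elements of $S$. It is a partial injection of $X$. Given a countable family $\V$ of Borel subsets of $X_0$, write $x\sim y$ if the same words are defined at $x$ and $y$, and for each such word $u$ the points $ux,uy$ belong to the same sets among $X_0$, the $K_n$, and the members of $\V$. On $X\times\N$ put $(x,k)\sim(y,l)$ if $x\sim y$ and $k=l$.

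A Borel set is \emph{visible} if $\sim$ respects it, and a real Borel function is visible if it is constant on $\sim$-classes. A Borel partial map $f$ of $X\times\N$ is visible if its domain is visible and, whenever $(x,k)\sim(y,k)$ are in the domain, there are a word $u$ and $l\in\N$ with
\[
f(x,k)=(ux,l),\qquad f(y,k)=(uy,l).
\]
Visible maps are closed under composition, under restriction to visible sets, and under countable unions with disjoint domains. Words are visible, and so is the matching between two visible sets. A point is \emph{identified} if its $\sim$-class is a singleton. If $f$ is a visible partial injection of $X$ and $f(x)$ is identified, then so is $x$. All these properties persist when $\V$ is enlarged.

We build $\V=(V_j)$ gradually by filling its places, subject to a \emph{budget}: a sequence $\delta_j>0$ such that $V_j$ must be $\delta_j$-thin. We say that a property \emph{can be arranged} if, whatever the budget and the sets already chosen, any given infinite set of vacant places can be filled so that it holds. An infinite set splits into infinitely many infinite sets. Hence a sequence of properties that can be arranged one at a time, and that persist, can be arranged together, even when each depends on the choices made for the earlier ones. A Borel set is \emph{negligible} if it can be arranged that all its points are identified. The negligible sets form a $\sigma$-ideal.

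\begin{prop}\label{prop:reduction}
If $X$ is negligible, then $S$ has a two-set generator.
\end{prop}

\begin{proof}
Use the budget of Proposition \ref{prop:lines}, arrange that $\sim$ is equality, and let $A$ be given by part (c) of that proposition. Then $x\approx_Ay$ implies $x\sim y$.
\end{proof}

\begin{lem}\label{lem:data}
Any Borel function $\varphi:X_0\to\mathbb{R}$ that is constant on lines can be arranged to be visible.
\end{lem}

\begin{proof}
For each rational $q$ add the set $\{\varphi>q\}\cap K_n$ to $\V$, with $n$ large enough for the budget. Its preimage under $p_n$ is $\{\varphi>q\}$.
\end{proof}

\subsection{Wandering sets}

\begin{lem}\label{lem:rays}
Let $f$ be a visible partial injection of $X$ and $W$ a Borel wandering set for $f$. Suppose that each \emph{ray} $(f^iw)_{i\ge0}$, $w\in W$, is eventually in $X_0$. Then it can be arranged that all points of all these rays are identified.
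\end{lem}

\begin{proof}
We add two $2^{-n}$-thin sets, where $n$ is as large as the budget demands. For a ray $\rho$, let $a(\rho)$ be the least value that $k_n$ takes infinitely often on $\rho$. Let $C$ be the union over all rays of the sets $\{x\in\rho\cap X_0:k_n(x)=a(\rho)\}$. Let $C'$ consist of the last point of $C$ in each $n$-block that meets $C$. Let $U$ be the part of $C'$ lying on rays that meet $C'$ infinitely often. Then $U$ is $2^{-n}$-thin.

Fix a Borel injection $w\mapsto w_1w_2\ldots$ of $W$ into the binary sequences. Let $\eta(w)=10^{c_1}10^{c_2}\ldots$, where $c_i$ has binary expansion $1w_1\ldots w_i$. Any tail of $\eta(w)$ determines $w$. It also determines the place where the tail begins, as $\eta(w)$ is not eventually periodic. If the ray of $w$ meets $U$, write $\eta(w)$ on its successive points in $U$. Let $V\subseteq U$ be the set of ones, and add $U,V$ to $\V$.

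If $x\in U$ and $x\sim y$, then $y\in U$, and following $f$ from $x$ and from $y$ we read the same tail. So $x=y$. Hence all points on rays meeting $U$ are identified. For the other rays we use induction on $a(\rho)$. All sufficiently late points $x$ of $\rho\cap C$ lie outside $C'$. For such $x$, some $T^ix$ with $i\ge1$ is a point of $C$ in the same $n$-block. It lies on a ray $\rho'$ with $a(\rho')=a(\rho)-i$, so it is identified. Therefore $x$ is identified, and so are all earlier points of $\rho$.
\end{proof}

\begin{cor}\label{cor:saturation}
Borel wandering sets of $T$ or of any $s\in S$ are negligible, and so is $X\setminus X_0$. The saturation of a negligible set is negligible.
\end{cor}

\begin{proof}
If $R$ is negligible then so is $s^{-1}R$. The first sentence thus follows from Lemma \ref{lem:rays} and Proposition \ref{prop:lines}(a),(b). For the second it remains to show that $sR$ is negligible. The set $R'=\bigcup_{n\ge0}s^{-n}R$ is negligible. The set $W=sR'\setminus R'$ is $s$-wandering, since $s^nx\in sR'$ with $n\geq1$ implies $x\in R'$. Finally, $sR\subseteq R'\cup W$.
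\end{proof}

To \emph{discard} a negligible set is to arrange that all points of its saturation are identified, and to remove that saturation from $X$. We likewise discard invariant Borel sets whose points have already been identified. What remains is visible and invariant, and we continue to call it $X$.

We discard at once $X\setminus X_0$ and the wandering sets $X_0\setminus TX_0$ and $X\setminus sX$, $s\in S$. \emph{From now on $X=X_0$, and $T$ and all $s\in S$ are bijections.} Let $G$ be the group generated by $S$.

\section{A generator theorem for points with irregular statistics}\label{sec:irregular}

The three parts of the next theorem correspond to the divergent, null and deficient points of \cite{Hochman}.

\begin{thm}\label{thm:irregular}
Let $D,D_1,D_2,\ldots\subseteq X$ be Borel. The following sets are negligible:
\begin{enumerate}
\item[(a)] $\{\ld(D)<\ud(D)\}$;
\item[(b)] $\{\sum_i\ud(D_i)<\infty\}\cap\limsup_iD_i$;
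\item[(c)] $\{\sum_i\ud(D_i)<1\}$, provided that the $D_i$ partition $X$.
\end{enumerate}
\end{thm}

\begin{proof}
(a) Take $n$ large. On each line where $D$ has no density, one of the finitely many sets $D\cap\{k_n=i\}$ has no density. Let $V$ agree with the first such set on each of these lines, and be empty on the others. It is $2^{-n}$-thin, and we add it to $\V$.

For integers $0<a<q<2^m$ consider the visible sets
\[
B=\{x:(k_m(x)\bmod q)<a\},\qquad B'=\{x:(k_m(x)\bmod q)\le a\}.
\]
Their upper and lower densities are within $q2^{-m}$ of $a/q$ and $(a+1)/q$, respectively. So each line in question is contained, for some $a,q,m$, in
\[
R=\{\ld(V)<\ld(B)\}\cap\{\ud(B')<\ud(V)\}.
\]
Let $f$ be the composition of the matchings $B'\to V\to B$. It is visible, and by Lemma \ref{lem:match}(b) it maps all of $B'\cap R$ into $B\cap R$. Hence $(B'\setminus B)\cap R$ is wandering for $f$, and Lemma \ref{lem:rays} lets us identify its points. Every forward $T$-orbit in $R$ meets this set, so all points of $R$ are identified. There are only countably many triples $a,q,m$.

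(b) Given $\varepsilon_j>0$, choose on each line where the sum converges integers $n_1<n_2<\cdots$ with $\sum_{i\ge n_j}\ud(D_i)\le\varepsilon_j$. On these lines put
\begin{equation}\label{eq:group}
U_j=\bigcup_{n_j\le i<n_{j+1}}D_i,
\end{equation}
and let $U_j$ be empty on the others. Then $U_j$ is $\varepsilon_j$-thin. Let $B_1,B_2,\ldots$ be Borel sets that separate points. Add to $\V$ the sets $U_j$ and $U_j\cap B_i$ for $i\le j$, which the budget permits if the $\varepsilon_j$ are small enough. A point of the set in (b) lies in infinitely many $U_j$, so it is identified.

(c) It suffices to treat $R=\{\sum_i\ud(D_i)<1-2^{-m}\}$ for each $m$. Define the disjoint sets $U_j$ by (\ref{eq:group}), with $\varepsilon_j<1/\ell_{m+j+1}$ small enough for the budget, and add them to $\V$. On $R$ their union $U$ satisfies
\[
\ld(U)\ge1-\sum_{i<n_1}\ud(D_i)>2^{-m}\ge\ud(K_m).
\]
Follow the matching $K_m\to U$ by the matchings $U_j\to K_{m+j}\setminus K_{m+j+1}$, $j\geq1$. This is a visible partial injection that maps all of $K_m\cap R$ into $K_{m+1}\cap R$. The set $(K_m\setminus K_{m+1})\cap R$ is wandering for it and meets every forward $T$-orbit in $R$. Apply Lemma \ref{lem:rays}.
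\end{proof}

\section{Comparing densities on different lines}\label{sec:compare}

A \emph{weight} is a Borel function $X\to[0,\infty)$ that is constant on lines. We adopt three conventions. Whenever we write $d(D)$, we first discard the set where this density does not exist (Theorem \ref{thm:irregular}(a)). Every weight that we introduce is made visible (Lemma \ref{lem:data}). Finally, ``can be arranged'' now allows discarding. Each convention is invoked only countably many times.

\subsection{An order on weights}

We first represent weights by sets. Order the level sets of $(k_0,\ldots,k_n)$ lexicographically. Let $Q_n(x)$ be the one containing $x$, and let $a_n(x)$ be the total density at $x$ of those that precede it. The intervals
\[
[\,a_n(x),\ a_n(x)+d(Q_n(x))(x)\,]
\]
are nested and have length at most $2^{-n}$. Let $\omega(x)$ be their common point. The function $\omega$ is visible. For $0\le t\le1$, the set $\{\omega<t\}$ lies, on each line, between two unions of level sets whose densities are within $2^{-n}$ of $t$. So it has density $t$. Redefine $\omega$ to be $0$ on the density zero set $\{\omega=1\}$.

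For weights $\varphi\le\psi$ put
\[
[\varphi,\psi)=\{(x,k)\in X\times\N:\varphi(x)\le k+\omega(x)<\psi(x)\},\qquad[\psi]=[0,\psi).
\]
The set $[\varphi,\psi)$ is visible and has density $\psi-\varphi$. If $\psi\le1$ then $[\psi]\subseteq X$.

Write $\varphi\preceq\psi$ if for every constant $\varepsilon>0$ there is a visible injection $[\varphi]\to[\psi+\varepsilon]$. Write $\varphi\asymp\psi$ if both $\varphi\preceq\psi$ and $\psi\preceq\varphi$. Clearly $\varphi\le\psi$ implies $\varphi\preceq\psi$. Visible maps preserve orbits, so these relations can be restricted to visible invariant sets, and glued over countable partitions into such sets.

\begin{lem}\label{lem:order}
\begin{enumerate}
\item[(a)] If $\varphi_j\preceq\psi_j$ for all $j$, and both sums are finite, then $\sum\varphi_j\preceq\sum\psi_j$.
\item[(b)] The relation $\preceq$ is transitive.
\item[(c)] If $s\in S$ and both $U\subseteq X$ and $sU$ are visible, then $d(U)\asymp d(sU)$ can be arranged.
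\item[(d)] If $q,r\le1$ are invariant weights and $q\preceq r$, then it can be arranged that all points of $\{q>r\}$ are identified.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Take $\varepsilon_j>0$ with $\sum4\varepsilon_j=\varepsilon$. Put $\alpha_j=\sum_{i<j}\varphi_i$ and $\beta_j=\sum_{i<j}(\psi_i+4\varepsilon_i)$. Consider
\begin{align*}
[\alpha_j,\alpha_{j+1})&\longrightarrow[\varphi_j]\sqcup[\varphi_j,\varphi_j+\varepsilon_j)\\
&\longrightarrow[\psi_j+\varepsilon_j]\sqcup[\psi_j+\varepsilon_j,\psi_j+3\varepsilon_j)\longrightarrow[\beta_j,\beta_{j+1}).
\end{align*}
The middle arrow is given on $[\varphi_j]$ by the hypothesis. All the other maps are matchings into sets of larger density. As $j$ varies, the domains partition $[\sum\varphi_j]$, and the targets are disjoint subsets of $[\sum\psi_j+\varepsilon]$.

(b) If $\varphi\preceq\psi\preceq\chi$, then $\psi+\varepsilon\preceq\chi+\varepsilon$ by (a). Compose $[\varphi]\to[\psi+\varepsilon]\to[\chi+2\varepsilon]$.

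(c) Discard the wandering set of points of $U$ that never return to $U$ under $s$. Then there are visible injections in both directions between $U$ and $sU$. One is $s$. The other sends $y\in sU$ to the first of $y,sy,s^2y,\ldots$ in $U$; it is injective because the first return map of $s$ to $U$ is. Using matchings at both ends, we obtain
\[
[d(U)]\longrightarrow U\sqcup[1,1+\varepsilon)\longrightarrow sU\sqcup[1,1+\varepsilon)\longrightarrow[d(sU)+2\varepsilon],
\]
and likewise with $U$ and $sU$ interchanged.

(d) Let $\varepsilon>0$ be rational. Over $\{q>r+\varepsilon\}$ there is a visible injection of $[q]\subseteq X$ into its subset $[r+\varepsilon]$. The set $[r+\varepsilon,q)$ is wandering for it and has positive density on each of these lines. Apply Lemma \ref{lem:rays}.
\end{proof}

\subsection{Any two weights are comparable}

The next proposition moves an arbitrary weight using only thin sets. This is possible because each point of a thin set can be used many times over.

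\begin{prop}\label{prop:compare}
For any weights $\varphi,\psi$, it can be arranged that $X$ is the disjoint union of two visible invariant sets, with $\varphi\preceq\psi$ on the first and $\psi\preceq\varphi$ on the second.
\end{prop}

\begin{proof}
Let $(t_j,r_j)_{j\ge1}$ list every element of $S\times\{1,2,\ldots\}$ infinitely often. Start with $\varphi_1=\varphi$ and $\psi_1=\psi$. At step $j$ choose a positive integer $c_j$ and put $L_j=c_jr_j$. By (F1), choose a maximal Borel subset
\[
U_j\subseteq\{x:\varphi_j(x)\ge1/r_j,\ \psi_j(t_jx)\ge1/r_j\}
\]
such that both $U_j$ and $t_jU_j$ are $L_j$-separated. Add these two sets to $\V$, having taken $c_j$ large enough for the budget. Put
\[
\varphi_{j+1}=\varphi_j-c_jd(U_j),\qquad\psi_{j+1}=\psi_j-c_jd(t_jU_j).
\]
We have $\varphi_{j+1}\geq0$, since $c_jd(U_j)\le1/r_j$ and $U_j$ meets only lines where $\varphi_j\ge1/r_j$. Similarly $\psi_{j+1}\ge0$. Let $\varphi_\infty,\psi_\infty$ be the limits. By Lemma \ref{lem:order}(a),(c) we can arrange that
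\begin{equation}\label{eq:transport}
\varphi-\varphi_\infty=\sum_jc_jd(U_j)\ \asymp\ \sum_jc_jd(t_jU_j)=\psi-\psi_\infty.
\end{equation}

Fix $(s,r)$. We claim that $D=\{x:\varphi_\infty(x)\ge1/r,\ \psi_\infty(sx)\ge1/r\}$ is negligible. Let $J=\{j:(t_j,r_j)=(s,r)\}$. For $j\in J$, let $B_j$ and $C_j$ be the sets of points at distance less than $L_j$, along lines, from $U_j$ and $sU_j$ respectively. Maximality of $U_j$ gives $D\subseteq B_j\cup s^{-1}C_j$ for all $j\in J$. Hence
\[
D\subseteq\limsup_{j\in J}B_j\ \cup\ s^{-1}\limsup_{j\in J}C_j.
\]
On the other hand,
\[
\sum_{j\in J}\ud(B_j)\le2r\sum_{j\in J}c_jd(U_j)\le2r\varphi<\infty,
\]
and similarly $\sum_{j\in J}\ud(C_j)\le2r\psi$. The claim follows from Theorem \ref{thm:irregular}(b).

Discard these sets $D$ for all $(s,r)$. Then $\psi_\infty$ vanishes on $Q=\bigcup_{s\in S}s\{\varphi_\infty>0\}$, and $\varphi_\infty$ vanishes off $Q$. For each $s$ we have $sQ\subseteq Q$, so $Q\setminus sQ$ is $s$-wandering. After discarding these sets too, $Q$ is invariant, and we make it visible. By (\ref{eq:transport}), $\varphi\preceq\psi$ off $Q$ and $\psi\preceq\varphi$ on $Q$.
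\end{proof}

\begin{cor}\label{cor:mean}
For any weight $\varphi\le1$, it can be arranged that $\varphi\asymp m$ for some invariant weight $m\le1$.
\end{cor}

\begin{proof}
For each rational $q\in[0,1)$, arrange a visible invariant set $I_q$ with $\varphi\preceq q$ on $I_q$ and $q\preceq\varphi$ off it. Put $I_1=X$ and $m(x)=\inf\{q:x\in I_q\}$. Given $\varepsilon>0$, we can partition $X$ into countably many visible invariant sets, on each of which $q'\preceq\varphi\preceq q$ for some nonnegative rationals $q'>m-\varepsilon$ and $q<m+\varepsilon$. (Take $q'=0$ where $m=0$, and $q'<m$ elsewhere.) Gluing gives visible injections $[\varphi]\to[m+2\varepsilon]$ and $[m]\to[\varphi+2\varepsilon]$.
\end{proof}

\subsection{Invariance of densities}

We now remove the visibility hypothesis from Lemma \ref{lem:order}(c). This matters because a general Borel set cannot be added to $\V$.

\begin{prop}\label{prop:invariance}
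For any Borel set $D\subseteq X$ and $g\in G$, it can be arranged that $d(D)\asymp d(gD)$.
\end{prop}

\begin{proof}
Since $\asymp$ is symmetric and transitive, we may assume that $g=s\in S$. Reserve two places in $\V$, and choose $n$ such that both accept $2^{-n}$-thin sets. Partition $D$ into finitely many sets $D_a$ according to the value of $(k_n(x),k_n(sx))$. Each $D_a$ and each $sD_a$ is $2^{-n}$-thin. There are too many of them to add, but we will need at most one value of $a$ in each orbit.

Using other places, Corollary \ref{cor:mean} gives invariant weights $q_a,r_a\le1$ with $q_a\asymp d(D_a)$ and $r_a\asymp d(sD_a)$. Let $I_a$ be the visible invariant set on which $a$ is the first index with $q_a\ne r_a$. Put $U=\bigcup_a(D_a\cap I_a)$. Both $U$ and $sU$ are $2^{-n}$-thin, and we put them in the reserved places. By Lemma \ref{lem:order}(c) we can arrange that
\[
q_a\asymp d(U)\asymp d(sU)\asymp r_a\qquad\text{on }I_a.
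\]
By Lemma \ref{lem:order}(d) we can then identify all points of $I_a$, and discard it. On what remains $q_a=r_a$ for all $a$, so
\[
d(D)=\sum_ad(D_a)\asymp\sum_aq_a=\sum_ar_a\asymp\sum_ad(sD_a)=d(sD).\qedhere
\]
\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:entropy}}\label{sec:proofs}

Theorem \ref{thm:main} follows from Proposition \ref{prop:reduction} and the next statement.

\begin{thm}\label{thm:negligible}
Every invariant Borel set that supports no invariant probability measure is negligible.
\end{thm}

\begin{proof}
Make the set visible by Lemma \ref{lem:data}, restrict to it, and call it $X$. Finitely many $T$-translates of $K_1$ cover $X$, so an invariant probability measure for $E|_{K_1}$ would extend to a finite invariant measure on $X$. Thus there is none, and (F4) gives an injection $c:K_1\to K_1$ such that $C=K_1\setminus cK_1$ meets every orbit.

Enumerate $G=\{\gamma_0,\gamma_1,\ldots\}$, and send $x$ to $c^n(\gamma_nx)$, where $n$ is least with $\gamma_nx\in C$. The sets $c^nC$ are disjoint, so this is a Borel injection $X\to K_1$ that preserves orbits. Hence there are a Borel partition $\{D_i\}$ of $X$ and elements $g_i\in G$ such that the sets $g_iD_i$ are disjoint subsets of $K_1$.

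By Theorem \ref{thm:irregular}(c) we may assume, after discarding, that $\sum_id(D_i)=1$. By Proposition \ref{prop:invariance} and Lemma \ref{lem:order}(a) we can arrange that
\[
1=\sum_id(D_i)\asymp\sum_id(g_iD_i)\le d(K_1)\le\tfrac12.
\]
Now Lemma \ref{lem:order}(d), with $q=1$ and $r=1/2$, identifies all the remaining points.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:entropy}]
Clearly (a) implies (b). That (b) implies (c) is classical. If $\alpha$ is a finite one-sided generator, then by invertibility $\bigvee_{n\ge1}T^{-n}\alpha$ is the whole Borel $\sigma$-algebra, so $h_\mu(T)=H_\mu(\alpha\mid\bigvee_{n\ge1}T^{-n}\alpha)=0$ for every invariant probability measure $\mu$.

Assume (c). Let $S=\{T^n:n\ge0\}$, and use $T$ itself to define the lines. We show that any Borel set $D$ can be made visible, after discarding a negligible set. Applying this to a sequence of sets that separate points shows that $X$ is negligible, and (a) then follows from Proposition \ref{prop:reduction}.

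Let $0<\varepsilon<1$, and write $w_n(x)=(1_D(T^ix))_{|i|\le n}$. Consider pairs $(n,\mathcal{W})$, where $n\ge1/\varepsilon$ and $\mathcal{W}$ is a set of at most $2^{\varepsilon n}$ binary words indexed by $[-n,n]$. Such a pair \emph{suits} a line if $\ud(\{w_n\notin\mathcal{W}\})\le\varepsilon$ on it. By the Shannon--McMillan theorem and the ergodic theorem, the union of the lines that no pair suits is null for every ergodic invariant probability measure, and hence for every invariant one. Discard it by Theorem \ref{thm:negligible}. On every other line choose the first pair that suits it, and make this choice visible by Lemma \ref{lem:data}.

Let $H=\{w_n\in\mathcal{W}\}$, let $U$ be a maximal $n$-separated Borel subset of $H$, and let $V=T^nU$. For $u\in U$, write the index of $w_n(u)$ in $\mathcal{W}$ as a binary word on $\lceil\varepsilon n\rceil\le n$ consecutive points starting at $T^nu$. Let $V'$ be the set of ones. The sets $V$, $V'$ and $D\setminus H$ are $2\varepsilon$-thin, so for small $\varepsilon$ we may add them to $\V$.

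Every point of $H$ is within distance $n$ of $U$. Therefore $x\in D$ if and only if either $x\in D\setminus H$, or there is $0\le i\le2n$ such that $T^ix\in V$ and the word of $\mathcal{W}$ whose index is written at $T^ix$ has the symbol $1$ in position $n-i$. This condition defines a visible set.
\end{proof}

\end{document}
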